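\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\itv}[2]{\llbracket #1,#2\rrbracket}

\title{Strict and Non-strict Saddle Points of Deep Linear Networks:\\ a Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Achour, Malgouyres and Gerchinovitz that sorts the critical points of a deep linear network with square loss into global minimizers, strict saddle points and non-strict saddle points. Its original proof brings all weight matrices to a normal form and then goes through a long case analysis of the Hessian. We give a short proof of the full theorem that needs neither step. One elementary lemma turns each rank condition of the theorem into a matrix identity, by means of a generalized inverse of the product of the weights. When all the conditions hold, the Hessian reduces to a formula in which the depth no longer appears. When one fails, two rank-one perturbations give a negative curvature. The proof is self-contained and includes the absence of spurious local extrema, which the original proof quotes from earlier work.
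\end{abstract}

\section{Introduction}

Neural networks are trained by running gradient methods on a non-convex objective, and the behavior of these methods depends on the shape of the objective near its critical points. Deep linear networks are among the few models for which this shape is known at every depth. For the square loss, \citet{AMG} determined exactly which critical points have a positive semi-definite Hessian. Their criterion takes a few lines to state, but its proof fills most of a 76-page article. In this paper, we prove it in about three pages.

We first fix the vocabulary, then review the literature and describe what is new.

\subsection{Reminder: Critical Points and Saddle Points}

Let $L$ be a $C^2$ function on a Euclidean space.
\begin{itemize}
\item A \textbf{first-order critical point} is a zero of $\nabla L$. It is a \textbf{second-order critical point} if the Hessian $\nabla^2L$ is positive semi-definite there.
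\item A \textbf{saddle point} is a first-order critical point at which $L$ has no local extremum. It is called \textbf{non-strict} if it is a second-order critical point, and \textbf{strict} otherwise.
\end{itemize}
The distinction matters because standard first-order methods almost surely avoid strict saddle points \citep{Lee}, a guarantee that does not cover the non-strict ones.

\subsection{Related Works on Linear Networks}

\textbf{Minimizers and saddle points:} \citet{BH} described the critical points of networks with one hidden layer and showed that their local minimizers are global. \citet{Kaw} extended the latter result to any depth, and observed that non-strict saddle points appear from three layers on. \citet{YSJ} gave a test for the global optimality of a critical point. \citet{LvB} found a short argument for convex differentiable losses and networks without a bottleneck. \citet{TKB} and \citet{Bah} related the critical points to those of the loss on manifolds of matrices of fixed rank. Recently, \citet{LLT} separated global minimizers from saddle points under weaker assumptions on the data. They use explicit paths rather than the Hessian, and so address a different question from strictness.

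\medskip\noindent
\textbf{The landscape at order 2:} Sufficient conditions for a saddle point to be strict appear in \citet{Kaw} and \citet{CLC}. The necessary and sufficient condition is due to \citet{AMG}, which is the work closest to ours. The survey of \citet{WA} recasts the landscape and the Hessian in terms of the adjacency matrix of the network. It assumes that no hidden layer is thinner than the output, and it also works with a parameterization of the critical points up to changes of basis. \citet{CJW} classify the critical points of a regularized loss. We know of no proof of the theorem of \citet{AMG}, in its full generality, other than the original one.

\subsection{Summary of our Contributions}

The classification (Theorem~\ref{thm:main}) is that of \citet{AMG}, with the same assumptions and conclusions. Our contribution is the proof.
\begin{itemize}
\item We translate the rank conditions that define \emph{tightened} critical points into matrix identities (Lemma~\ref{lem:blocks}).
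\item We deduce a closed formula for the Hessian at a tightened point (Proposition~\ref{prop:tight}). Its sign is then decided by the inequality $2ab\le a^2+b^2$.
\item At a point that is not tightened, we give one construction of a direction of negative curvature, valid whichever layers are involved (Proposition~\ref{prop:loose}).
\end{itemize}
The remaining steps adapt known arguments, which we credit where they occur. No result from the literature is used without proof.

\subsection{Outline of the Paper}

Section~\ref{sec:setting} introduces the model. Section~\ref{sec:main} states the classification and compares the two proofs. Section~\ref{sec:proof} contains the new proof, and Section~\ref{sec:conclusion} concludes. Two classical facts are proved in Appendix~\ref{app}.

\section{Setting}\label{sec:setting}

\textbf{Model and notation:} Fix a depth $H\ge2$ and positive widths $d_0=d_x,d_1,\ldots,d_H=d_y$, and let $r_{max}=\min_h d_h$. The parameter is $\W=(W_H,\ldots,W_1)$ with $W_h\in\R^{d_h\times d_{h-1}}$. Given data $X\in\R^{d_x\times m}$ and $Y\in\R^{d_y\times m}$, the loss is
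\[
L(\W)=\|W_H\cdots W_1X-Y\|^2,
\]
where $\|\cdot\|$ is the Frobenius norm. We write $\Sigma_{XX}=XX^T$ and $\Sigma_{XY}=XY^T=\Sigma_{YX}^T$. The set of integers from $a$ to $b$ is $\itv ab$, so that $\itv10=\emptyset$. An empty product of matrices is an identity matrix.

\begin{assumption}\label{ass}
We have $d_y\le d_x\le m$, $\rk(\Sigma_{XX})=d_x$ and $\rk(\Sigma_{XY})=d_y$. The eigenvalues of $\Sigma=\Sigma_{YX}\Sigma_{XX}^{-1}\Sigma_{XY}$ are simple.
\end{assumption}

This assumption is in force throughout. The least-squares matrix $C=\Sigma_{YX}\Sigma_{XX}^{-1}$ has rank $d_y$, and $\Sigma=C\Sigma_{XY}=(CX)(CX)^T$ is positive definite. Let $\lambda_1>\cdots>\lambda_{d_y}>0$ be its eigenvalues. We fix a singular value decomposition of $CX$, with orthonormal families $(u_k)$ and $(v_k)$. Since $\Sigma_{XY}=X(CX)^T$, we have
\begin{equation}\label{eq:svd}
CX=\sum_{k=1}^{d_y}\sqrt{\lambda_k}\,u_kv_k^T,\qquad \Sigma u_k=\lambda_ku_k,\qquad \Sigma_{XY}u_k=\sqrt{\lambda_k}\,Xv_k .
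\end{equation}
For $\Ss\subset\itv1{d_y}$, the matrix $U_\Ss$ has columns $(u_k)_{k\in\Ss}$.

\medskip\noindent
\textbf{Additional notation:} To a parameter $\W$ we attach the global map and the residual
\[
P=W_H\cdots W_1,\qquad R=X(Y-PX)^T=\Sigma_{XX}(C-P)^T,
\]
and the products
\[
A_h=W_H\cdots W_{h+1},\qquad B_h=W_{h-1}\cdots W_1,\qquad M_{ij}=W_{i-1}\cdots W_{j+1},\qquad N_{ij}=B_jRA_i .
\]
Here $M_{ij}$ is defined for $i>j$, and $N_{ij}$ for all $i,j\in\itv1H$. To a direction $\W'=(W'_H,\ldots,W'_1)$ we attach $T_h=A_hW'_hB_h$ and $T=T_1+\cdots+T_H$.

\medskip\noindent
\textbf{Taylor expansion:} For any $E\in\R^{d_y\times d_x}$,
\begin{equation}\label{eq:square}
\|(P+E)X-Y\|^2=L(\W)-2\tr(RE)+\|EX\|^2 .
\end{equation}
The global map of $\W+t\W'$ is $P+tT+t^2\sum_{i>j}A_iW'_iM_{ij}W'_jB_j+O(t^3)$. Hence
\[
L(\W+t\W')=L(\W)-2t\sum_h\tr(W'_hN_{hh})+t^2c_2(\W')+O(t^3),
\]
where
\begin{equation}\label{eq:c2}
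c_2(\W')=\|TX\|^2-2\sum_{i>j}\tr(W'_iM_{ij}W'_jN_{ij}).
\end{equation}
Thus $\W$ is a first-order critical point if and only if $N_{hh}=0$ for all $h$. Such a point is a second-order critical point if and only if $c_2(\W')\ge0$ for all $\W'$.

\section{Main Results}\label{sec:main}

\subsection{First-order Critical Points: Preliminary Results}

The two statements below are classical. The first goes back to \citet{BH}, and the second is a form of the theorem of \citet{EY}. Their proofs are in Appendix~\ref{app}.

\begin{proposition}[Global map of a critical point]\label{prop:first}
Let $\W$ be a first-order critical point and $r=\rk(P)$. There is a unique $\Ss\subset\itv1{d_y}$ such that $P=\Pi C$ with $\Pi=U_\Ss U_\Ss^T$. Moreover,
\[
|\Ss|=r,\qquad R=\Sigma_{XY}(I-\Pi),\qquad L(\W)=\|Y\|^2-\sum_{k\in\Ss}\lambda_k .
\]
We call $\Ss$ the set \emph{associated with} $\W$.
\end{proposition}

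\begin{lemma}[Rank-constrained regression]\label{lem:EY}
For $0\le r\le d_y$ and $\Ss=\itv1r$, the matrix $U_\Ss U_\Ss^TC$ minimizes $\|ZX-Y\|^2$ among all $Z\in\R^{d_y\times d_x}$ of rank at most $r$.
\end{lemma}

\subsection{Second-order Classification of the Critical Points}

The following notions and theorem are those of \citet[Section~3.2]{AMG}.

\begin{definition}[Tightened critical point]
Let $\W$ be a first-order critical point and $r=\rk(P)$. A \emph{pivot} is a pair $(i,j)$ with $H\ge i>j\ge1$. Its \emph{complementary blocks} are
\[
F_{ij}=W_{j-1}\cdots W_1\Sigma_{XY}W_H\cdots W_{i+1}\qquad\text{and}\qquad M_{ij}=W_{i-1}\cdots W_{j+1}.
\]
The pivot is \emph{tightened} if $\rk(F_{ij})=r$ or $\rk(M_{ij})=r$. The point $\W$ is \emph{tightened} if all pivots are.
\end{definition}

\begin{theorem}[Classification of the critical points]\label{thm:main}
Under Assumption~\ref{ass}, let $\W$ be a first-order critical point of $L$, with associated set $\Ss$ and $r=\rk(W_H\cdots W_1)$.
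\begin{itemize}
\item Suppose $r=r_{max}$. Then $\W$ is a global minimizer if $\Ss=\itv1{r_{max}}$, and a strict saddle point otherwise.
\item Suppose $r<r_{max}$. Then $\W$ is a saddle point.
\begin{itemize}
\item If $\Ss\ne\itv1r$, it is strict.
\item If $\Ss=\itv1r$, then $W_H\cdots W_1=U_\Ss U_\Ss^T\Sigma_{YX}\Sigma_{XX}^{-1}$ minimizes $\|ZX-Y\|^2$ subject to $\rk(Z)\le r$. The saddle point is non-strict if $\W$ is tightened, and strict if it is not.
\end{itemize}
\end{itemize}
\end{theorem}

\subsection{Comparison with the Original Proof}

\textbf{Tightened points.} \citet[Appendices~C and~F]{AMG} change basis in every hidden layer to put the weights in block form. They then single out two layers, split the layers into five groups, and compute the terms of \eqref{eq:c2} for each group and each pair of groups before recognizing a sum of squares. We handle all the terms with one substitution, in the original coordinates.

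\medskip\noindent
\textbf{Non-tightened points.} Their Appendix~E has four cases, according to the position of the pivot. Two of these split again and may require passing to another pivot. We keep their idea of perturbing two layers by rank-one matrices and tuning a scale. Lemma~\ref{lem:rank} supplies the perturbations at any non-tightened pivot, so the four cases merge.

\medskip\noindent
\textbf{Saddle property.} They rely on \citet{Kaw} to know that the points in question are not local extrema. We prove this in Proposition~\ref{prop:saddle}.

\medskip\noindent
Their block form also yields a parameterization of the global minimizers. That result is not part of Theorem~\ref{thm:main}, and we do not reprove it.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section, $\W$ is a first-order critical point, and $r$, $\Ss$, $\Pi$ are as in Proposition~\ref{prop:first}. Note that $\Pi$ commutes with $\Sigma$. Our main tool is the matrix
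\[
G=\Sigma_{XY}\Sigma^{-1}\Pi .
\]
Since $P=\Pi C$ and $C\Sigma_{XY}=\Sigma$, it satisfies
\[
PG=\Pi,\qquad PGP=P,\qquad \rk(G)\le r .
\]
The first lemma is plain linear algebra. The equivalence of (a) and (c) is an extreme case of the Wedderburn--Guttman rank reduction formula \citep[see][]{CFG}.

\begin{lemma}\label{lem:rank}
For any factorization $P=AMB$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\rk(M)=r$;
\item[(b)] $\Ker(AM)=\Ker(M)$ and $\col(MB)=\col(M)$;
\item[(c)] $M=(MB)\,G\,(AM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ranks of $AM$ and $MB$ lie between $r$ and $\rk(M)$, so (a) implies (b).

Assume (b). The identity $P=PGP$ reads $AM(B-BGP)=0$. The equality of kernels gives $M(B-BGP)=0$, that is, $(I-MBGA)MB=0$. The equality of column spaces then gives $(I-MBGA)M=0$, which is (c).

Finally, (c) implies $r=\rk(P)\le\rk(M)\le\rk(G)\le r$.
\end{proof}

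Both complementary blocks occur as middle factors of $P$, which gives the following translation.

\begin{lemma}\label{lem:blocks}
A pivot $(i,j)$ is tightened if and only if $M_{ij}=B_iGA_j$ or $N_{ij}=0$.
\end{lemma}

\begin{proof}
First apply Lemma~\ref{lem:rank} to
\begin{equation}\label{eq:fact}
P=(W_H\cdots W_i)\,M_{ij}\,(W_j\cdots W_1),\qquad\text{for which } AM=A_j \text{ and } MB=B_i .
\end{equation}
It shows that $\rk(M_{ij})=r$ if and only if $M_{ij}=B_iGA_j$.

Next take $M=F_{ij}=B_j\Sigma_{XY}A_i$, $A=\Sigma^{-1}W_H\cdots W_j$ and $B=W_i\cdots W_1$. Since $P\Sigma_{XY}=\Sigma\Pi$, we have $AM=\Pi A_i$, hence $AMB=P$. Also $MB=B_j\Sigma_{XY}P$, so that
\[
M-(MB)G(AM)=B_j\Sigma_{XY}(I-\Pi)A_i=N_{ij}.
\]
By Lemma~\ref{lem:rank}, $\rk(F_{ij})=r$ if and only if $N_{ij}=0$.
\end{proof}

\subsection{Saddle Points and Simple Strict Saddle Points}

The two propositions of this subsection are known. For local minimizers, we adapt the method of \citet{LvB}, which consists in moving the weights without changing their product.

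\begin{proposition}\label{prop:saddle}
The point $\W$ is not a local maximizer. If $r<r_{max}$, it is not a local minimizer either.
\end{proposition}

\begin{proof}
Draw $\widetilde\W$ uniformly from an arbitrarily small cube centered at $\W$. Its layers are independent, so its global map $\widetilde P$ has mean $P$. By \eqref{eq:square},
\[
\mathbb E\,L(\widetilde\W)=L(\W)+\mathbb E\,\|(\widetilde P-P)X\|^2>L(\W),
\]
because $\widetilde PX$ is a non-constant polynomial in the weights. Hence $\W$ is not a local maximizer.

Now let $r<r_{max}$ and suppose that $\W$ is a local minimizer. The kernel of $R=\Sigma_{XY}(I-\Pi)$ has dimension $r<d_y$, so $RA_H=R\ne0$, whereas $RA_1=N_{11}=0$. Let $h\ge2$ be the smallest index with $RA_h\neq0$, and choose $z_0$ with $z_0^TRA_h\ne0$. For $1\le k<h$, we have $\col(A_k)\subset\Ker(R)$, so $\rk(A_k)\le r<d_k$ and there is a unit vector $z_k\in\Ker(A_k)$. Set
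\[
W_k(t)=W_k+tz_kz_{k-1}^T\quad\text{for }k<h,\qquad W_k(t)=W_k\quad\text{for }k\ge h .
\]
We have $A_kW_k(t)=A_kW_k$ for every $k$. Multiplying out from the left shows that the global map of $\W(t)$ is still $P$, so its loss and residual are those of $\W$. For small $t$, the point $\W(t)$ is therefore a local minimizer too. Its criticality in layer $h$ reads
\[
W_{h-1}(t)\cdots W_1(t)\,RA_h=0 .
\]
But the coefficient of $t^{h-1}$ in this polynomial is $z_{h-1}z_0^TRA_h\ne0$, a contradiction.
\end{proof}

The next proof tilts one eigenvector towards a better one, as in \citet{BH} and \citet[Appendix~D]{AMG}.

\begin{proposition}\label{prop:swap}
If $\Ss\ne\itv1r$, then $\W$ is not a second-order critical point.
\end{proposition}

\begin{proof}
There exist $a\notin\Ss$ and $b\in\Ss$ with $a<b$. Take $W'_H=u_au_b^TW_H$, $W'_1=W_1Gu_bu_a^TC$, and $W'_h=0$ for the other layers. As $PG=\Pi$, the global map of $\W+t\W'$ is
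\[
(I+tu_au_b^T)(\Pi+tu_bu_a^T)C=P+t(u_au_b^T+u_bu_a^T)C+t^2u_au_a^TC .
\]
By \eqref{eq:square} and \eqref{eq:svd},
\[
c_2(\W')=\|(u_au_b^T+u_bu_a^T)CX\|^2-2u_a^TCRu_a=(\lambda_a+\lambda_b)-2\lambda_a<0 .\qedhere
\]
\end{proof}

\subsection{Strict Saddle Points Arising from a Non-tightened Pivot}

\begin{proposition}\label{prop:loose}
If $\W$ is not tightened, then it is not a second-order critical point.
\end{proposition}

\begin{proof}
Let $(i,j)$ be a non-tightened pivot. By Lemma~\ref{lem:blocks}, $N_{ij}\ne0$, so there are vectors $p,q$ with $q^TN_{ij}p=1$.

Since $\rk(M_{ij})\ne r$, condition (b) of Lemma~\ref{lem:rank} fails for the factorization \eqref{eq:fact}. So either some $z$ satisfies $A_jz=0$ and $M_{ij}z\ne0$, or some $w$ satisfies $w^TB_i=0$ and $w^TM_{ij}\ne0$. In both cases we can choose the other vector so that $w^TM_{ij}z=1$.

Take $W'_i=\alpha\,pw^T$, $W'_j=\beta\,zq^T$, and $W'_h=0$ for the other layers. Then \eqref{eq:c2} gives
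\[
c_2(\W')=\big\|\alpha\,A_ip\,(w^TB_i)X+\beta\,(A_jz)\,q^TB_jX\big\|^2-2\alpha\beta .
\]
One of the two parentheses is zero, so the norm does not depend on one of the scalars $\alpha,\beta$. Letting that scalar tend to $+\infty$, with the other equal to $1$, makes $c_2(\W')$ negative.
\end{proof}

\subsection{Non-strict Saddle Points}

\begin{proposition}\label{prop:tight}
If $\W$ is tightened, then for every direction $\W'$,
\begin{equation}\label{eq:key}
c_2(\W')=\|TX\|^2-2\tr(RTGT).
\end{equation}
If in addition $\Ss=\itv1r$, then $\W$ is a second-order critical point.
\end{proposition}

\begin{proof}
Expanding $T=\sum_hA_hW'_hB_h$ twice and using the cyclicity of the trace, we get
\[
\tr(RTGT)=\sum_{i,j=1}^H\tr\big(W'_i\,(B_iGA_j)\,W'_j\,N_{ij}\big).
\]
The terms with $i\le j$ vanish, since then $N_{ij}=W_{j-1}\cdots W_i\,N_{ii}=0$. For $i>j$, Lemma~\ref{lem:blocks} says that $B_iGA_j=M_{ij}$ or $N_{ij}=0$. Either way the term equals $\tr(W'_iM_{ij}W'_jN_{ij})$. Comparing with \eqref{eq:c2} proves \eqref{eq:key}.

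Now let $\Ss=\itv1r$. By \eqref{eq:svd},
\[
R=\sum_{a>r}\lambda_a^{1/2}\,Xv_au_a^T\qquad\text{and}\qquad G=\sum_{b\le r}\lambda_b^{-1/2}\,Xv_bu_b^T .
\]
The numbers $\tau_{ab}=u_a^TTXv_b$, for $a,b\in\itv1{d_y}$, are the coordinates of $TX$ along the orthonormal matrices $u_av_b^T$. Since $\lambda_a<\lambda_b$ when $b\le r<a$,
\[
2\tr(RTGT)=\sum_{b\le r<a}2\sqrt{\lambda_a/\lambda_b}\;\tau_{ab}\tau_{ba}\le\sum_{b\le r<a}(\tau_{ab}^2+\tau_{ba}^2)\le\|TX\|^2 .
\]
Hence $c_2(\W')\ge0$.
\end{proof}

When $\Sigma_{XX}=I$, the matrix $G$ is the pseudo-inverse of $P$. The trace in \eqref{eq:key} is then the familiar curvature term of the Riemannian Hessian on matrices of fixed rank \citep{Van}. The point of Proposition~\ref{prop:tight} is that, at a tightened point, the sum over pairs of layers in \eqref{eq:c2} equals this term.

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
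If $\Ss=\itv1r$, Proposition~\ref{prop:first} and Lemma~\ref{lem:EY} show that $P=U_\Ss U_\Ss^TC$ solves the regression problem with rank at most $r$. When $r=r_{max}$, every global map has rank at most $r$, so $\W$ is a global minimizer.

If $\Ss\ne\itv1r$, then $\W$ is not a second-order critical point by Proposition~\ref{prop:swap}, and in particular not a local minimizer. By Proposition~\ref{prop:saddle} it is not a local maximizer, so it is a strict saddle point.

There remains the case $\Ss=\itv1r$ with $r<r_{max}$. Then $\W$ is a saddle point by Proposition~\ref{prop:saddle}. It is strict if it is not tightened (Proposition~\ref{prop:loose}) and non-strict if it is (Proposition~\ref{prop:tight}).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We reproved the second-order classification of the critical points of deep linear networks from a single lemma on ranks. The proof also explains why tightness is the right condition. A pivot contributes the term $\tr(W'_iM_{ij}W'_jN_{ij})$ to the Hessian. If the pivot is tightened, this term can be rewritten through the global map, and the gap between $\lambda_r$ and $\lambda_{r+1}$ controls the sum of all such terms. If it is not, the term can be made arbitrarily large while the first-order variation of the global map stays fixed.

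\appendix

\section{Proofs of the Preliminary Results}\label{app}

\subsection{Proof of Proposition~\ref{prop:first}}

The conditions $N_{11}=RA_1=0$ and $N_{HH}=B_HR=0$ give $RP=0$ and $PR=0$. Let $\Pi$ be the orthogonal projector onto $\col(P)$, which has rank $r$.

As $R=\Sigma_{XX}(C-P)^T$, the equation $RP=0$ means that $P^T(C-P)=0$. Thus $\Pi(C-P)=0$, that is, $P=\Pi C$. It follows that $R=\Sigma_{XY}(I-\Pi)$.

The equation $PR=0$ now reads $\Pi\Sigma=\Pi\Sigma\Pi$. The right-hand side is symmetric, so $\Pi$ commutes with $\Sigma$. Since the eigenvalues of $\Sigma$ are simple, each $u_k$ is an eigenvector of $\Pi$, with eigenvalue $0$ or $1$. Hence $\Pi=U_\Ss U_\Ss^T$ for a set $\Ss$ of size $r$. This set is unique because $C$ has full row rank. Finally,
\[
L(\W)=\|Y\|^2-2\tr(\Pi\Sigma)+\tr(\Pi\Sigma\Pi)=\|Y\|^2-\sum_{k\in\Ss}\lambda_k . \tag*{$\square$}
\]

\subsection{Proof of Lemma~\ref{lem:EY}}

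Since $X(Y-CX)^T=0$, we have $\|ZX-Y\|^2=\|CX-Y\|^2+\|ZX-CX\|^2$. If $\rk(Z)\le r$, there is an orthogonal projector $Q$ of rank $d_y-r$ with $QZ=0$. Then
\[
\|ZX-CX\|^2\ge\|QCX\|^2=\sum_{k=1}^{d_y}\lambda_k\|Qu_k\|^2\ge\sum_{k>r}\lambda_k ,
\]
because the weights $\|Qu_k\|^2$ lie in $[0,1]$ and add up to $d_y-r$. By \eqref{eq:svd}, $Z=U_\Ss U_\Ss^TC$ attains this bound.\hfill$\square$

\end{document}
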